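\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KQ}{\operatorname{KQ}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}

\title[Invariant primes and quantifier elimination]{Invariant primes and quantifier elimination in infinite affine space}
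\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kummer and Riener described the $\Sym(\infty)$-invariant prime ideals of the ring $\C[x_{ij}:\,i\in\N,\,j\in[n]]$. We show that their description holds over any field and for every primitive permutation group without algebraicity, and we prove their conjecture on the orbit space for all oligomorphic groups. We also extend their Tarski--Seidenberg theorem to all $n$ and to projections with infinite dimensional target. The image of an equivariant semi-algebraic set is determined by the signs of finitely many orbits of polynomials: everywhere if finitely many variables are eliminated, and on homogeneous sequences in general.
\end{abstract}

\maketitle

\section{Introduction}
The infinite symmetric group $\Sym(\infty)$ acts on the ring $K[x_{ij}:\,i\in\N,\,j\in[n]]$ through the first index, and hence on its spectrum $\A^n_\infty$. Kummer and Riener \cite{KR} proved two basic theorems about this action. The first says that every invariant prime ideal comes from the infinite power of a single irreducible variety over an extension field \cite[Theorem~3.12]{KR}. The second concerns $K=\R$ and $n=1$. It says that a set cut out by finitely many orbits of polynomial inequalities has a semi-algebraic image in a finite dimensional parameter space \cite[Theorem~4.4]{KR}. In this article we strengthen both theorems by elementary arguments.

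On the algebraic side we show that far less symmetry is needed. By Theorem~\ref{thm:fixed}, the description of invariant primes holds for a permutation group without algebraicity if and only if the group is primitive. This covers the automorphism group of the random graph, for which equivariant Noetherianity fails. The theorem is an algebraic counterpart of the de Finetti theorems of Jahel and Tsankov \cite{JT,Ts}. For measures these two hypotheses on the group do not suffice \cite{JP}, and \cite{Ts} assumes a uniform version of one of them. For prime ideals no uniformity is needed. In Theorem~\ref{thm:spectral} we show that, for a group with finitely many orbits on $\N$, the Kolmogorov quotient of the orbit space is spectral exactly when the group is oligomorphic. For $\Sym(\infty)$ this is \cite[Conjecture~3.24]{KR}, whose case $n=1$ follows from \cite{NS}. The analogue for $\mathbf{GL}$-varieties is in \cite{BDES}.

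On the semi-algebraic side we consider all projections
\[\R^{e+d}\times(\R^{m+n})^\N\longrightarrow\R^d\times(\R^m)^\N .\]
The theorem of \cite{KR} is the case $m=0$, $n=1$. For $m>0$ an image need not be characterized by subsequences of bounded length \cite[Example~4.5]{KR}, and this was taken in \cite[Remark~4.6]{KR} to rule out any elimination by finitely many orbits of polynomials. We show that finitely many orbits do suffice, provided their signs may be combined in an arbitrary way. The sets obtained like this are stable under eliminating finitely many variables (Theorem~\ref{thm:finite}), a property that again characterizes oligomorphic groups (Theorem~\ref{thm:groups}). They include all projections of invariant real algebraic sets, as well as the set from \cite[Example~4.5]{KR} (Theorem~\ref{thm:algebraic}).

Our main result in this direction, Theorem~\ref{thm:main}, eliminates entire sequences of variables in the presence of arbitrary inequalities. It implies that every projection of an equivariant semi-algebraic set agrees with an equivariant semi-algebraic set on all sequences that are homogeneous, in the sense of Ramsey's theorem, for a suitable finite set of polynomials (Corollary~\ref{cor:qe}). For $m=0$ every point is homogeneous, so the image is semi-algebraic for every $n$. Examples~\ref{ex:count}--\ref{ex:width} show that homogeneity cannot be dropped, and neither can the heredity hypothesis of the theorem or the restriction to variables with one infinite index.

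For finite families of polynomials, elimination that is uniform in the size of the family is due to Basu \cite{Ba} and to Benedikt and Libkin \cite{BL}. We follow their method of comparing roots and add an Archimedean argument for the accumulation points of roots. The case $m=0$ is closely related to the elimination of Ramsey quantifiers, see \cite{Co} for sequences of real numbers and \cite{BGLZ} for linear inequalities. Bukh and Matou\v{s}ek \cite{BM} treat long finite sequences in dimension one, and equations in any dimension.

\section{Preliminaries from real algebraic geometry}
We write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Semi-algebraic maps are not assumed to be continuous. Besides the classical Tarski--Seidenberg theorem we use semi-algebraic choice: every surjective semi-algebraic map has a semi-algebraic section \cite[Ch.~6, (1.2)]{vdD}.

The aim of this section is to record the asymptotic behavior of a sequence in $\R^n$ by finitely many real numbers. Fix $D\in\N$, let $W$ be the space of polynomials on $\R^n$ of degree at most $D$, and let $N=\dim W$.

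\begin{Def}
A \emph{scale} $w$ consists of an ordered basis $w_1,\ldots,w_N$ of $W$ and a number $s\in[N]$. We put
\[P_w=\{q\in\R^n:\,w_j(q)>0\text{ for }j\le s,\ w_j(q)=0\text{ for }j>s\},\qquad
\eps_w(q)=\sum_{j=1}^{s-1}\frac{w_{j+1}(q)}{w_j(q)},\]
where $\eps_w$ is defined on $P_w$. A sequence $(p_i)_{i\in\N}$ is \emph{adapted} to $w$ if all $p_i$ lie in $P_w$ and $\eps_w(p_i)\to0$.
\end{Def}

The scales form a semi-algebraic set, and $P_w$ and $\eps_w$ depend semi-algebraically on $w$. Subsequences of adapted sequences are adapted. The next two lemmas are versions for infinite sequences of ideas of Rosenthal, Bukh--Matou\v{s}ek and P\'or, see \cite[\S2]{BM} and \cite{Po}.

\begin{lem}\label{lem:scale}
Every sequence in $\R^n$ has a subsequence that is adapted to some scale.
\end{lem}

\begin{proof}
Let $(\ell_i)$ be a sequence of linear forms on a finite dimensional real vector space. We claim that, along a subsequence, there are a basis $(w_j)$ and $s\geq0$ with $\ell_i(w_j)>0$ for $j\le s$, with $\ell_i(w_j)=0$ for $j>s$, and with $\ell_i(w_{j+1})/\ell_i(w_j)\to0$ for $j<s$.

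If infinitely many $\ell_i$ vanish, take $s=0$. Otherwise we may assume that $\ell_i/\|\ell_i\|$ converges to some $\ell\neq0$. Choose $w_1$ with $\ell(w_1)=1$, so that $\ell_i(w_1)>0$ for large $i$. By induction on the dimension the claim holds for the restrictions to $\ker\ell$. This provides $w_2,w_3,\ldots$, and we have $\ell_i(w_2)/\ell_i(w_1)\to\ell(w_2)=0$.

Now apply the claim to the evaluations on $W$ at the terms of the given sequence. We get $s\geq1$ because $1\in W$.
\end{proof}

\begin{lem}\label{lem:sign}
Let $f(v,q_1,\ldots,q_k)$ be a polynomial on $\R^d\times(\R^n)^k$ of degree at most $D$ in each $q_l$. There is a semi-algebraic function $\theta_f(v,w)$ such that for every $v$, every sequence adapted to $w$ has a subsequence $(p_i)_{i\in\N}$ with
\[\sgn f(v,p_{i_1},\ldots,p_{i_k})=\theta_f(v,w)\quad\text{for all }i_1<\cdots<i_k.\]
\end{lem}

\begin{proof}
Expanding in the basis $w$, we have on $P_w^k$
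\[f(v,q_1,\ldots,q_k)=\sum_{\alpha\in[s]^k}c_\alpha\, w_{\alpha_1}(q_1)\cdots w_{\alpha_k}(q_k),\]
where the $c_\alpha$ are semi-algebraic functions of $(v,w)$. If they all vanish, put $\theta_f(v,w)=0$. Otherwise order $[s]^k$ by comparing the last position in which two tuples differ. Let $\alpha$ be minimal with $c_\alpha\neq0$ and put $\theta_f(v,w)=\sgn c_\alpha$.

Choose $0<\eta<1$ with $\eta\sum_\beta|c_\beta|<|c_\alpha|$, and let $\mu(q)=\min_{j,j'\le s}w_j(q)/w_{j'}(q)\in(0,1]$. Since $\eps_w$ tends to zero along the sequence, we can recursively select a subsequence with $\eps_w(p_i)\le\eta\prod_{h<i}\mu(p_h)$. Let $\beta>\alpha$ and let $l$ be the last position in which they differ. For $i_1<\cdots<i_k$ we get
\[\prod_{h=1}^k\frac{w_{\beta_h}(p_{i_h})}{w_{\alpha_h}(p_{i_h})}\le\eps_w(p_{i_l})\prod_{h<l}\mu(p_{i_h})^{-1}\le\eta.\]
Hence the term indexed by $\alpha$ determines the sign.
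\end{proof}

Now consider scales on $\R^{m+n}$, whose points we write as $(x,y)$ with $x\in\R^m$. Let
\[\delta_w(x)=\inf\{\eps_w(x,y):\,y\in\R^n,\ (x,y)\in P_w\}\in[0,\infty].\]
This is semi-algebraic in $(w,x)$. The following lemma is the key to eliminating sequences, because it replaces the infinitely many unknowns $y_i$ by a single parameter $c$. It is an explicit form of a phenomenon known from the model completeness of tame pairs \cite{vdDL}.

\begin{lem}\label{lem:choice}
There are $e\in\N$ and a semi-algebraic map $g:\R^e\times\R^m\to\R^n$, depending only on $m,n,D$, with the following property. If $(x_i,y_i)_{i\in\N}$ is adapted to $w$ and the $x_i$ are pairwise distinct, then for some $c\in\R^e$ a subsequence of $(x_i,g(c,x_i))_{i\in\N}$ is adapted to $w$.
\end{lem}

\begin{proof}
The parameter is $c=(w,b)$ with $w$ a scale and $b\in\R^m$. By semi-algebraic choice there is $g$ such that, whenever $x\neq b$ and $\delta_w(x)<\infty$, we have $(x,g(c,x))\in P_w$ and
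\[\eps_w(x,g(c,x))<\delta_w(x)+\frac{\|x-b\|^2}{1+\|x\|^4}.\]
Elsewhere we put $g=0$. Pass to a subsequence along which $x_i$ converges to a point $b$ or $\|x_i\|$ tends to infinity. In the second case take $b=0$. Discard the term with $x_i=b$, if there is one. Then the second summand tends to zero along the sequence, and so does $\delta_w(x_i)\le\eps_w(x_i,y_i)$.
\end{proof}

\section{Fixed points and orbit closures in $\A^n_\infty$}
Let $K$ be a field, $n\geq1$, $S=K[x_{ij}:\,i\in\N,\,j\in[n]]$ and $\A^n_{K,\infty}=\Spec(S)$. Any group $G$ of permutations of $\N$ acts on $S$ by $\sigma(x_{ij})=x_{\sigma(i)j}$.

\begin{Def}
The group $G$ is \emph{primitive} if it preserves no equivalence relation on $\N$ besides the two trivial ones. It is \emph{without algebraicity} if for every finite $B\subset\N$ and every $i\notin B$ some element of $G$ fixes $B$ pointwise and moves $i$. It is \emph{oligomorphic} if it has finitely many orbits on $\N^k$ for every $k$.
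\end{Def}

\subsection{Fixed points}
For a field extension $K\subset L$ let $S_L=S\otimes_KL$, and let $\pi:\A^n_{L,\infty}\to\A^n_{K,\infty}$ be the projection. Given an ideal $\fa$ of $L[t]=L[t_1,\ldots,t_n]$, let $\fa_\infty\subset S_L$ be generated by all $f(x_{i1},\ldots,x_{in})$ with $f\in\fa$ and $i\in\N$. If $L$ is algebraically closed and $y\in\A^n_L$, then $y_\infty$ is prime, since tensor products of domains over $L$ are domains. Thus $\pi(y_\infty)$ is a point that is fixed by all permutations.

\begin{lem}\label{lem:geomirr}
Let $A$ be a finitely generated algebra over a field $E$ such that $A\otimes_EA$ is a domain, and let $L$ be an algebraic closure of $E$. Then the nilradical of $A\otimes_EL$ is prime.
\end{lem}

\begin{proof}
The ring $A$ is a domain. Let $Q$ be its fraction field, so that $Q\otimes_EQ$ is a domain too. If $E'\subset Q$ is finite over $E$, then $E'\otimes_EE'$ is a finite dimensional domain, hence a field. So the multiplication map to $E'$ is injective and $E'=E$. Thus $E$ is algebraically closed in $Q$, which implies that $\Spec(A)$ is geometrically irreducible \cite[(4.5.9)]{EGA}.
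\end{proof}

In the next proof a field of definition plays the role that the tail $\sigma$-field has in \cite{Ts}.

\begin{thm}\label{thm:fixed}
Let $G$ be a permutation group without algebraicity. The following are equivalent:
\begin{enumerate}
\item $G$ is primitive.
\item Every point of $\A^n_{K,\infty}$ fixed by $G$ equals $\pi(y_\infty)$ for some algebraically closed extension $K\subset L$ and some $y\in\A^n_L$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\sim$ is a nontrivial invariant equivalence relation, then the $x_{ij}-x_{i'j}$ with $i\sim i'$ generate a prime ideal that is fixed by $G$ but not by $\Sym(\infty)$. So (2) implies (1).

Assume (1) and let $\fP$ be a $G$-invariant prime ideal. Then $G$ acts on the fraction field $M$ of $S/\fP$. Let $p_i\in M^n$ be the image of $(x_{i1},\ldots,x_{in})$, and put
\[M_i=K(p_h:\,h\neq i),\qquad I_i=\{f\in M_i[t]:\,f(p_i)=0\}.\]
Let $\Gamma_i\subset M[t]$ be the reduced Gr\"obner basis of $I_i$ for a fixed monomial order. Applying $\sigma\in G$ to coefficients maps $I_i$ onto $I_{\sigma(i)}$, and therefore $\sigma(\Gamma_i)=\Gamma_{\sigma(i)}$.

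The finitely many coefficients of $\Gamma_1$ lie in $K(p_h:\,h\in B)$ for a finite set $B$ with $1\notin B$. If $\sigma$ fixes $B$ pointwise and moves $1$, then $\Gamma_{\sigma(1)}=\sigma(\Gamma_1)=\Gamma_1$. Hence the invariant equivalence relation $\Gamma_i=\Gamma_{i'}$ is not equality. By primitivity all $\Gamma_i$ are equal to one set $\Gamma$. Its coefficients generate an extension $E$ of $K$ that lies in every $M_i$.

Let $\fa\subset E[t]$ be generated by $\Gamma$ and let $A=E[t]/\fa$. Evaluation at $p_k$ embeds $M_k\otimes_EA=M_k[t]/I_k$ into $M$. By induction on $k$, evaluation at $p_1,\ldots,p_k$ embeds the tensor power $A^{\otimes k}$ over $E$ into $M$. Indeed, the image of $A^{\otimes(k-1)}$ lies in $M_k$, so the map factors as
\[A^{\otimes(k-1)}\otimes_EA\hookrightarrow M_k\otimes_EA\hookrightarrow M.\]
Thus $\fa_\infty$ is the kernel of $S_E\to M$, and $\fP=S\cap\fa_\infty$.

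Let $L$ be an algebraic closure of $E$. By Lemma~\ref{lem:geomirr} the radical $y$ of $\fa L[t]$ is prime. We have $\fa_\infty S_L\subset y_\infty\subset\sqrt{\fa_\infty S_L}$. As $S_L$ is free over $S_E$, intersecting with $S$ gives $\fP\subset S\cap y_\infty\subset\sqrt{\fP}=\fP$.
\end{proof}

\begin{ex}
For $G=\Sym(\infty)$ we recover \cite[Theorem~3.12]{KR}. Other primitive groups without algebraicity are the automorphism groups of $(\Q,<)$, of the random graph and of the rational Urysohn space. The last one is not oligomorphic. For the random graph, the monomials $\prod_{i\in C}x_{i1}$, where $C$ runs over the induced cycles, generate an ideal that is not generated by finitely many orbits. Nevertheless all these groups have the same invariant primes.
\end{ex}

\begin{ex}
Primitivity alone is not enough. Let $K=\C$ and $n=1$, and identify $\N$ with $\mathbb{P}^1(\Q)$, on which $G=\operatorname{PGL}_2(\Q)$ acts triply transitively. Consider
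\[S\to\C(a,b,c,d),\qquad x_q\mapsto\frac{aq+b}{cq+d}.\]
The kernel is a $G$-invariant prime. It is nonzero because cross ratios are preserved, and it contains no $x_q-x_{q'}$ with $q\neq q'$. But for $n=1$ every nonzero $\pi(y_\infty)$ contains all these differences.
\end{ex}

\subsection{The orbit space}
We now assume that $K$ is algebraically closed. Let $\KQ(\A^n_{K,\infty}/G)$ be the Kolmogorov quotient of the orbit space. Its open sets correspond to the $G$-stable open subsets of $\A^n_{K,\infty}$. The sets $U(f)=\bigcup_{\sigma\in G}D(\sigma f)$ with $f\in S$ form a basis. They are quasi-compact in the quotient because $D(f)$ is quasi-compact, and
\begin{equation}\label{eq:inter}
U(f)\cap U(g)=\bigcup_{\sigma\in G}U(f\cdot\sigma g).
\end{equation}
So the quotient is \emph{spectral} if and only if every irreducible closed set has a generic point and finite intersections of quasi-compact open sets are quasi-compact. The first condition always holds, by a variant of the usual Baire category argument for dense orbits.

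\begin{lem}\label{lem:sober}
Let $Z\subset\A^n_{K,\infty}$ be a $G$-stable closed set whose image in the quotient is irreducible. Then $Z$ is the orbit closure of a point.
\end{lem}

\begin{proof}
The vanishing ideal $I$ of $Z$ is countably generated. Hence there is a countable algebraically closed subfield $K_0\subset K$ with $I=I_0S$, where $S_0=K_0[x_{ij}]$ and $I_0=I\cap S_0$. Let $f_1,f_2,\ldots$ enumerate $S_0\setminus I_0$.

By irreducibility and \eqref{eq:inter}, for all $f,g\notin I$ there is $\sigma\in G$ with $f\cdot\sigma g\notin I$. So we can choose $\sigma_1,\sigma_2,\ldots$ such that no product $\sigma_1f_1\cdots\sigma_lf_l$ lies in $I_0$. Since $I_0$ is radical, it misses the multiplicative set generated by the $\sigma_lf_l$, and so does some prime $\fP_0\supset I_0$ of $S_0$. Then $\bigcap_\sigma\sigma\fP_0=I_0$. The ideal $\fP=\fP_0S$ is prime because $K_0$ is algebraically closed. Finally $\bigcap_\sigma\sigma\fP=I$, because $-\otimes_{K_0}K$ commutes with intersections of subspaces.
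\end{proof}

\begin{thm}\label{thm:spectral}
Suppose that $G$ has finitely many orbits on $\N$. Then $\KQ(\A^n_{K,\infty}/G)$ is spectral if and only if $G$ is oligomorphic. In particular, \cite[Conjecture~3.24]{KR} is true.
\end{thm}

\begin{proof}
If $f$ and $g$ involve only indices $i\le k$, then $U(f\cdot\sigma g)$ depends only on the orbit of $(1,\ldots,k,\sigma(1),\ldots,\sigma(k))$. For oligomorphic $G$ the union \eqref{eq:inter} is therefore finite, and the quotient is spectral by Lemma~\ref{lem:sober}.

Conversely, assume that the quotient is spectral. Take distinct nonzero $a_1,\ldots,a_k\in K$ and univariate polynomials $f_l$ with $f_l(a_l)=1$ that vanish at $0$ and at the other $a_h$. Each set $\bigcup_{i\in\N}D(f_l(x_{i1}))$ is quasi-compact in the quotient, as $G$ has finitely many orbits on $\N$. Hence so is their intersection
\[\bigcup_{(i_1,\ldots,i_k)\in\N^k}U\bigl(f_1(x_{i_11})\cdots f_k(x_{i_k1})\bigr).\]
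For distinct $h_1,\ldots,h_k$ consider the point with $x_{h_l1}=a_l$ and all other coordinates zero. It lies exactly in those members of this union that are indexed by the orbit of $(h_1,\ldots,h_k)$. So there are only finitely many such orbits, for every $k$.
\end{proof}

\section{Equivariant quantifier elimination}
Unless stated otherwise, the group is now $\Sym(\infty)$. It acts on $X_{d,n}=\R^d\times(\R^n)^\N$, whose points we write as $(v,p)$ with $p=(p_i)_{i\in\N}$. A polynomial on $X_{d,n}$ is a polynomial in $v$ and finitely many $p_i$. As in \cite{KR}, a \emph{basic equivariant semi-algebraic set} is the solution set of finitely many orbits of weak or strict polynomial inequalities. An \emph{equivariant semi-algebraic set} is a finite boolean combination of basic ones.

\begin{Def}
Let $F$ be a finite set of polynomials on $X_{d,n}$. Two points lie in the same \emph{$F$-cell} if $\sigma f$ has the same sign at both of them, for every $f\in F$ and every $\sigma$ in the group. A subset of $X_{d,n}$ is \emph{sign-determined} if it is a union of $F$-cells for some finite $F$.
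\end{Def}

The sign-determined sets form a boolean algebra that contains the equivariant semi-algebraic sets. In $X_{d,0}=\R^d$ they are exactly the semi-algebraic sets.

Let $T\subset\R^d\times(\R^n)^k$. We say that $F$ \emph{decides} $T$ if each set $\{(v,p):\,(v,p_{i_1},\ldots,p_{i_k})\in T\}$ with $(i_1,\ldots,i_k)\in\N^k$ is a union of $F$-cells. Every semi-algebraic $T$ is decided by some finite $F$: take the polynomials in a description of $T$, together with those obtained by identifying some of the $k$ arguments.

\subsection{Eliminating finitely many variables}

\begin{thm}\label{thm:finite}
For every finite set $F$ of polynomials on $X_{e+d,n}$ there is a finite set $F'$ of polynomials on $X_{d,n}$ such that the projection $X_{e+d,n}\to X_{d,n}$ maps every $F$-cell onto a union of $F'$-cells. In particular, it preserves sign-determined sets.
\end{thm}

\begin{proof}
By induction we may assume $e=1$. Write the elements of $F$ as $f(a,u)$ with $a\in\R$ and $u\in\R^d\times(\R^n)^k$. Choose semi-algebraic functions $\xi_1(u),\ldots,\xi_M(u)$, with $M\geq1$, whose values include all real roots of those $f(\cdot,u)$ that are not identically zero. For fixed $u$, the signs of the $a-\xi_l(u)$ determine the signs of the $f(a,u)$. For sign vectors $\eta$ and $\zeta$, let $T_{\eta,\zeta}$ be the semi-algebraic set of all $u$ for which some $a$ satisfies
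\[(\sgn(a-\xi_l(u)))_{l\in[M]}=\eta\quad\text{and}\quad(\sgn f(a,u))_{f\in F}=\zeta.\]
For $\lambda=(l,i_1,\ldots,i_k)\in[M]\times\N^k$ put $\xi_\lambda(v,p)=\xi_l(v,p_{i_1},\ldots,p_{i_k})$. Choose $F'$ so that it decides all $T_{\eta,\zeta}$ and so that all the functions
\begin{equation}\label{eq:tests}
\xi_\lambda-\xi_\mu,\qquad\xi_\lambda+1-\xi_\mu,\qquad\xi_\lambda+\xi_\mu-2\xi_\nu
\end{equation}
have constant sign on each $F'$-cell. The latter amounts to deciding finitely many semi-algebraic subsets of $\R^d\times(\R^n)^{3k}$.

Let $z$ and $z'$ lie in the same $F'$-cell and let $a\in\R$. Write $r_\lambda=\xi_\lambda(z)$ and $r'_\lambda=\xi_\lambda(z')$. It suffices to find $a'$ with $\sgn(a'-r'_\lambda)=\sgn(a-r_\lambda)$ for all $\lambda$. Indeed, since $F'$ decides the $T_{\eta,\zeta}$, the points $(a,z)$ and $(a',z')$ then lie in the same $F$-cell.

The families $(r_\lambda)$ and $(r'_\lambda)$ are ordered in the same way. If $a=r_\lambda$ for some $\lambda$, take $a'=r'_\lambda$. Otherwise let $\Lambda_-=\{\lambda:\,r_\lambda<a\}$ and $\Lambda_+=\{\lambda:\,r_\lambda>a\}$. If $\Lambda_+$ is empty, the $r_\lambda$ are bounded above, so there is $\lambda$ with $r_\mu<r_\lambda+1$ for all $\mu$. By \eqref{eq:tests} we can take $a'=r'_\lambda+1$. The case of empty $\Lambda_-$ is symmetric.

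In the remaining case we have $\sup_{\Lambda_-}r'_\lambda\le\inf_{\Lambda_+}r'_\lambda$. The mean of these two numbers serves as $a'$, unless they are both equal to some $r'_\lambda$. We show that this cannot happen. By symmetry suppose $\lambda\in\Lambda_-$. The infimum $\gamma$ of $r_\nu-r_\lambda$ over $\nu\in\Lambda_+$ is at least $a-r_\lambda>0$. Choose $\mu\in\Lambda_+$ with $r_\mu-r_\lambda<2\gamma$. Then $2r_\nu>r_\lambda+r_\mu$ for all $\nu\in\Lambda_+$. By \eqref{eq:tests} the same holds for $r'$. Hence $\inf_{\Lambda_+}r'_\nu\geq(r'_\lambda+r'_\mu)/2>r'_\lambda$, a contradiction.
\end{proof}

\begin{ex}
It is essential to allow arbitrary unions of cells, because the image of a basic set need not be Borel. Consider the subset of $X_{1,2}$ defined by $a(1-a)\geq0$ and $(a-x_i)(a-y_i)>0$ for all $i$. Its image $Z\subset X_{0,2}$ consists of the sequences of closed intervals that do not cover $[0,1]$.

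Enumerate all closed intervals with rational endpoints, including single points. Given a compact set $C\subset[0,1]$, replace each interval of positive length that meets $C$ by $\{0\}$. The resulting sequence is a Borel function of $C$, and it lies in $Z$ if and only if $C\not\subset\Q$. By a theorem of Hurewicz, the compact sets contained in $\Q$ do not form a Borel subset of the space of compact subsets of $[0,1]$, see \cite[\S27]{Ke}.
\end{ex}

\begin{thm}\label{thm:groups}
Let $G$ be a permutation group with finitely many orbits on $\N$. Then Theorem~\ref{thm:finite} holds for all $e,d,n$ with $G$ in place of $\Sym(\infty)$ if and only if $G$ is oligomorphic.
\end{thm}

\begin{proof}
If $G$ is oligomorphic, then the $\Sym(\infty)$-orbit of any polynomial is a finite union of $G$-orbits, so the statement follows from Theorem~\ref{thm:finite}.

Otherwise $G$ has infinitely many orbits on $k$-element sets for some $k\geq2$. Let $Y\subset X_{k,k}$ be defined by $a_1+\cdots+a_k=0$ and $p_{ij}(p_{ij}-a_j)=0$ for all $i,j$. These are finitely many $G$-orbits of equations. Given a finite set $F'$ of polynomials on $X_{0,k}$, there are distinct indices $i_1,\ldots,i_k$ such that no $\sigma f$ with $\sigma\in G$ and $f\in F'$ involves all of them.

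For $t\in\R^k$ let $p(t)$ have the entry $t_j$ in position $(i_j,j)$ and zeros elsewhere. The functions $t\mapsto(\sigma f)(p(t))$ form a finite set of polynomials, each of which omits a variable. So we can choose $t$ with $\sum t_j=0$ such that no $t_j$ and no nonzero polynomial from this set vanishes. For $t'$ close to $t$ with $\sum t'_j\neq0$, the points $p(t)$ and $p(t')$ lie in the same $F'$-cell. Only the first is in the image of $Y$.
\end{proof}

\subsection{Eliminating sequences of variables}
We turn to the projection
\[\pr:X_{d,m+n}\to X_{d,m},\qquad(v,(x_i,y_i)_{i\in\N})\mapsto(v,(x_i)_{i\in\N}),\]
and write $p_i=(x_i,y_i)$. As long as different terms of the sequence are related by equations only, the image is again sign-determined.

\begin{thm}\label{thm:algebraic}
Let $F$ be a finite set of polynomials on $X_{d,m+n}$ and let $T\subset\R^d\times\R^{m+n}$ be semi-algebraic. Let $Y$ be the set of common zeros $(v,p)$ of the orbits of $F$ that satisfy $(v,p_i)\in T$ for all $i$. Then $\pr(Y)$ is sign-determined.
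\end{thm}

\begin{proof}
Let $u:\R^{m+n}\to\R^N$ list all monomials up to a sufficiently large degree. For suitable $k$, each $f\in F$ can be written as $\hat f(v;u(p_1),\ldots,u(p_k))$ with $\hat f(v;\cdot)$ multilinear. We claim that $(v,p)$ is a common zero of the orbits of $F$ if and only if there are $J\subset\N$ with $|J|\le kN$ and a subspace $E\subset\R^N$ such that:
\begin{enumerate}[a)]
\item $u(p_i)\in E$ for all $i\notin J$;
\item each $\hat f(v;\cdot)$ vanishes whenever any number of its arguments are the $u(p_j)$ for distinct $j\in J$ and the others lie in $E$.
\end{enumerate}
These conditions are clearly sufficient. For necessity start with $J=\emptyset$. As long as the span $E$ of $\{u(p_i):\,i\notin J\}$ can be made smaller by adding at most $k$ indices to $J$, do so. This stops after at most $N$ steps. We show by induction on $t$ that $\hat f(v;\cdot)$ vanishes when $t$ arguments lie in $E$ and the others are the $u(p_i)$ for distinct $i\in\N$. For $t=0$ this is the assumption. For $t>0$, write one of the arguments from $E$ as a linear combination of vectors $u(p_i)$ whose indices avoid the at most $k-1$ indices in use. This proves b).

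Describe $E$ as the column space of an $N\times N$ matrix $c$. By the claim, $(v,x)\in\pr(Y)$ if and only if there are $J$, $c$ and $(y_j)_{j\in J}$ such that b) holds, $(v,x_j,y_j)\in T$ for $j\in J$, and every $x_i$ with $i\notin J$ satisfies the semi-algebraic condition
\[\exists y\in\R^n:\quad u(x_i,y)\in E\ \text{ and }\ (v,x_i,y)\in T.\]
For each $J$ the tuples $((c,(y_j)_{j\in J},v),x)$ with these properties form a union of $F_1$-cells, where $F_1$ depends only on $|J|$. By Theorem~\ref{thm:finite} their images in $X_{d,m}$ are unions of $F'$-cells for a single finite $F'$. So is the union of these images over all $J$.
\end{proof}

Every invariant ideal is generated by finitely many orbits \cite{Cohen}, so Theorem~\ref{thm:algebraic} applies to all invariant real algebraic sets. It also applies to the set in \cite[Example~4.5]{KR}. In order to admit arbitrary inequalities we need two more notions. By a \emph{subsequence} of $(v,p)$ we mean a point $(v,p')$ where $p'$ is an infinite subsequence of $p$.

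\begin{Def}
A set $Y\subset X_{d,n}$ is \emph{almost hereditary} if there is $r\geq0$ with the following property: for every point of $Y$ there are at most $r$ indices such that all subsequences retaining these indices lie in $Y$. It is \emph{hereditary} if one can take $r=0$.

A point is \emph{$F$-homogeneous} if all its subsequences lie in the same $F$-cell.
\end{Def}

\begin{rem}\label{rem:hered}
Basic equivariant semi-algebraic sets are hereditary. Their complements are almost hereditary, as one can retain the indices of a violated inequality. Finite unions and intersections of almost hereditary sets are almost hereditary, so every equivariant semi-algebraic set is almost hereditary.

Theorem~\ref{thm:finite} provides many more examples. The almost hereditary sign-determined sets are stable under the projections $X_{e+d,n}\to X_{d,n}$. The hereditary ones are stable under both existential and universal quantification over $\R^e$.
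\end{rem}

We say that $F$ has \emph{width} $k$ if it involves only $v,p_1,\ldots,p_k$ and is stable under $\Sym(k)$. For large $k$ this can be arranged without changing the cells. A point is then $F$-homogeneous if and only if the vector $(\sgn f(v,p_{i_1},\ldots,p_{i_k}))_{f\in F}$ is the same for all $i_1<\cdots<i_k$. We call this vector its \emph{type}. The homogeneous points of a given type form one cell, so there are only finitely many homogeneous cells. By Ramsey's theorem every point has a subsequence in one of them.

\begin{thm}\label{thm:main}
Let $Y\subset X_{d,m+n}$ be sign-determined and almost hereditary. There is a finite set $F'$ of polynomials on $X_{d,m}$ such that $\pr(Y)$ contains every homogeneous $F'$-cell that it meets. In particular, if $m=0$, then $\pr(Y)\subset\R^d$ is semi-algebraic.
\end{thm}

\begin{proof}
Let $r$ be as in the definition. We call $\tilde v=(v,p_1,\ldots,p_r)$ the \emph{head} of $(v,p)$ and $(p_i)_{i>r}$ its \emph{tail}. This identifies $X_{d,m+n}$ with $X_{d+r(m+n),m+n}$. The orbit of a polynomial splits into finitely many orbits under the pointwise stabilizer of $[r]$. Hence, in the second space, $Y$ is a union of $H$-cells for a finite set $H$ of some width $k$. Let $\Theta$ be the set of types of the homogeneous $H$-cells contained in $Y$.

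We use scales on $\R^{m+n}$, with $D$ a bound for the degrees in $H$, and put $\theta(\tilde v,w)=(\theta_h(\tilde v,w))_{h\in H}$. Two observations connect scales with $Y$.
\begin{enumerate}[a)]
\item Every point of $Y$ has a subsequence, with head $\tilde v$ say, whose tail is adapted to a scale $w$ with $\theta(\tilde v,w)\in\Theta$.
\item If a point has head $\tilde v$, its tail is adapted to $w$ and $\theta(\tilde v,w)\in\Theta$, then passing to a subsequence of the tail gives a point of $Y$.
\end{enumerate}
Statement b) follows by applying Lemma~\ref{lem:sign} to the elements of $H$ one after another. For a), enlarge the set of indices to be retained to a set $J$ of size $r$, and keep only $J$ and the indices beyond $J$. After this, all subsequences of the tail give points of $Y$. By Lemmas~\ref{lem:scale} and~\ref{lem:sign}, one of these points has its tail adapted to a scale $w$ and is $H$-homogeneous of type $\theta(\tilde v,w)$. This type then lies in $\Theta$.

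We now construct $F'$. Let $T$ be the set of $(v,x)\in\R^d\times\R^m$ for which there are $y_1,\ldots,y_r\in\R^n$ and a scale $w$ with
\[\delta_w(x)=0\quad\text{and}\quad\theta\bigl((v,(x,y_1),\ldots,(x,y_r)),w\bigr)\in\Theta.\]
This set is semi-algebraic. The condition $\delta_w(x)=0$ says that some sequence of the form $(x,y_i)_{i>r}$ is adapted to $w$. So by a) and b), the point $(v,(x,x,\ldots))$ lies in $\pr(Y)$ if and only if $(v,x)\in T$.

Next let $g$ be the map from Lemma~\ref{lem:choice}. Let $Z\subset\pr(Y)$ be the set of $(v,(x_i)_{i\in\N})$ for which there are $c,y_1,\ldots,y_r$ with
\begin{equation}\label{eq:lift}
\bigl(v,(x_1,y_1),\ldots,(x_r,y_r),(x_{r+1},g(c,x_{r+1})),(x_{r+2},g(c,x_{r+2})),\ldots\bigr)\in Y.
\end{equation}
Whether \eqref{eq:lift} holds depends only on which of the tuples
\[(c,y_1,\ldots,y_r,v,x_1,\ldots,x_r,x_{i_1},\ldots,x_{i_k})\]
lie in which of finitely many semi-algebraic sets. Thus \eqref{eq:lift} defines a sign-determined set, and $Z$ is sign-determined by Theorem~\ref{thm:finite}. We choose $F'$ so that it decides $T$, so that $Z$ is a union of $F'$-cells, and so that it contains $x_{1j}-x_{2j}$ for all $j\in[m]$.

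Let $C$ be a homogeneous $F'$-cell that meets $\pr(Y)$. Either all sequences in $C$ are constant, or all have pairwise distinct terms. In the first case $C\subset\pr(Y)$ because $F'$ decides $T$.

In the second case take a point of $Y$ over $C$. All its subsequences lie over $C$, so by a) we obtain a point over $C$ whose tail is adapted to a scale $w$ with $\theta(\tilde v,w)\in\Theta$. By Lemma~\ref{lem:choice}, after passing to a subsequence of the tail, we can replace $y_i$ by $g(c,x_i)$ for all $i>r$ and keep the tail adapted to $w$. The head has not changed, so by b) a further subsequence of the tail gives a point of $Y$. This point has the form \eqref{eq:lift} and lies over $C$. Hence $C$ meets $Z$, and therefore $C\subset Z\subset\pr(Y)$.

For $m=0$ all cells are homogeneous, which gives the last assertion.
\end{proof}

\begin{rem}
Although the proof passes to subsequences repeatedly, its conclusion is that every sequence in $C$ lifts in its entirety. If the sequence is not constant, then all but $r$ terms of the lift can be taken to be $y_i=g(c,x_i)$, for one semi-algebraic map $g$ that depends only on $Y$.
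\end{rem}

We can now state quantifier elimination in the language of \cite{KR}. By Remark~\ref{rem:hered} it applies in particular to every equivariant semi-algebraic set $Y$.

\begin{cor}\label{cor:qe}
Let $Y\subset X_{e+d,m+n}$ be sign-determined and almost hereditary, and let $Y'$ be its image in $X_{d,m}$. There are a finite union $Z\subset X_{d,m}$ of basic equivariant semi-algebraic sets and a finite set $F$ of polynomials such that $Y'$ and $Z$ contain the same $F$-homogeneous points.
\end{cor}

\begin{proof}
By Remark~\ref{rem:hered} we may assume $e=0$. Take $F'$ from Theorem~\ref{thm:main}. We may enlarge it so that it has width $k\geq3$ and contains, for all $j\in[m]$,
\[x_{1j}-x_{2j},\qquad A_j=(x_{2j}-x_{1j})^2-1,\qquad B_j=(x_{3j}-x_{2j})^2-(x_{2j}-x_{1j})^2.\]
Suppose that the $j$th coordinate of a homogeneous sequence is not constant. Then it is strictly monotone. If it is unbounded, then $A_j$ and $B_j$ are both positive. If it converges, they are both negative.

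For a homogeneous $F'$-cell $C$, let $T_C$ be the set of $(v,x_1,\ldots,x_k)$ at which the sign vector of $F'$ is the type of $C$. These sets are pairwise disjoint. We claim that a permutation of $x_1,\ldots,x_k$ cannot carry a point of $T_C$ to a different point of any $T_{C'}$. Otherwise some coordinate $j$ is strictly monotone both before and after the permutation, which must then be the reversal. But the reversal preserves the sign of $A_j$ and changes the sign of $B_j$. This contradicts the previous paragraph.

Let $T$ be the union of all $\Sym(k)$-translates of the $T_C$ with $C\subset Y'$. By the claim, an $F'$-homogeneous point lies in $Y'$ if and only if $(v,x_1,\ldots,x_k)\in T$. Let $\varphi$ be the map given by generators of the ring of $\Sym(k)$-invariant polynomials on $\R^d\times(\R^m)^k$. It separates orbits, so $T=\varphi^{-1}(\varphi(T))$. Since $\varphi(T)$ is semi-algebraic, $T$ is a finite union of sets $T_l$, each defined by finitely many weak or strict inequalities between invariant polynomials.

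Let $Z_l$ be the basic set defined by the orbits of these inequalities, and let $F$ consist of $F'$ and all their polynomials. An $F$-homogeneous point lies in $Z_l$ if and only if $(v,x_1,\ldots,x_k)\in T_l$. Thus $Z=\bigcup_lZ_l$ has the required property.
\end{proof}

We close with three examples that mark the limits of Theorems~\ref{thm:algebraic} and~\ref{thm:main}.

\begin{ex}\label{ex:count}
One orbit of inequalities in two terms can destroy the conclusion of Theorem~\ref{thm:algebraic}. In particular, homogeneity is needed in Theorem~\ref{thm:main}. Let $Y\subset X_{1,2}$ be the basic set defined by
\[0\le y_i\le v,\qquad x_ix_j\bigl((y_i-y_j)^2-1\bigr)\geq0\quad(i\neq j).\]
Let $x^{(N)}$ consist of $N+1$ ones followed by zeros. Then $(v,x^{(N)})\in\pr(Y)$ if and only if $v\geq N$. Substituting zeros and ones into a finite set $F'$ gives finitely many polynomials in $v$, and their signs are constant for large $v$. So for large $N$ the points $(N,x^{(N)})$ and $(N-1,x^{(N)})$ lie in the same $F'$-cell. Hence $\pr(Y)$ is not sign-determined.
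\end{ex}

\begin{ex}
The heredity assumption is needed even for $m=0$ and $n=1$. Let $Y\subset X_{1,1}$ consist of all $(v,p)$ such that $|p_i-p_j|\geq1$ for $i\neq j$, both $0$ and $v$ occur in $p$, and there is no $a\in\R$ with $|a-p_i|>\frac12$ for all $i$. This invariant set is sign-determined by Theorem~\ref{thm:finite}. The conditions force $p$ to enumerate the integers, so the image of $Y$ in $\R$ is $\Z$.
\end{ex}

\begin{ex}\label{ex:width}
Theorem~\ref{thm:main} does not extend to the elimination of variables $y_{hi}$ with two infinite indices. Impose, for all indices, the conditions
\begin{gather*}
x_h<x_i\ \Rightarrow\ y_{hi}\geq x_i,\qquad x_h<x_{h'}<x_i\ \Rightarrow\ y_{h'i}\geq x_iy_{hi},\\
x_h<x_i<x_j\ \Rightarrow\ y_{hi}\le x_j.
\end{gather*}
They form finitely many orbits of semi-algebraic conditions and persist under deleting indices. A strictly increasing sequence with $x_1\geq2$ lifts if and only if $x_{i+1}\geq x_i^{i-1}$ for all $i$, and then $y_{hi}=x_i^h$ is a lift.

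Given a finite $F'$, for large $R$ all sequences with $x_1\geq R$ and $x_{i+1}\geq x_i^R$ lie in one homogeneous $F'$-cell, because the lexicographically leading monomials dominate \cite[\S2]{BM}. Among these sequences, those with $x_{i+1}=x_i^{R+i}$ lift and those with $x_{i+1}=x_i^R$ do not.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Ba} S.~Basu. New results on quantifier elimination over real closed fields and applications to constraint databases. \emph{J. ACM}, 46:537--555, 1999.
\bibitem{BL} M.~Benedikt and L.~Libkin. Relational queries over interpreted structures. \emph{J. ACM}, 47:644--680, 2000.
\bibitem{BGLZ} P.~Bergstr\"a{\ss}er, M.~Ganardi, A.~W. Lin, and G.~Zetzsche. Ramsey quantifiers in linear arithmetics. arXiv:2311.04031.
\bibitem{BDES} A.~Bik, J.~Draisma, R.~H. Eggermont, and A.~Snowden. The geometry of polynomial representations. arXiv:2105.12621.
\bibitem{BM} B.~Bukh and J.~Matou\v{s}ek. Erd\H{o}s--Szekeres-type statements: Ramsey function and decidability in dimension~1. \emph{Duke Math. J.}, 163:2243--2270, 2014.
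\bibitem{Cohen} D.~E. Cohen. Closure relations, Buchberger's algorithm, and polynomials in infinitely many variables. In \emph{Computation Theory and Logic}, Lecture Notes in Comput. Sci. 270, pages 78--87. Springer, 1987.
\bibitem{Co} J.~Cowles. The theory of Archimedean real closed fields in logics with Ramsey quantifiers. \emph{Fund. Math.}, 103:65--76, 1979.
\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{vdDL} L.~van den Dries and A.~H. Lewenberg. $T$-convexity and tame extensions. \emph{J. Symbolic Logic}, 60:74--102, 1995.
\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie. \emph{Publ. Math. IH\'ES}, 24, 1965.
\bibitem{JP} C.~Jahel and P.~Perruchaud. A non-de Finetti theorem for countable Euclidean spaces. arXiv:2410.22930.
\bibitem{JT} C.~Jahel and T.~Tsankov. Invariant measures on products and on the space of linear orders. arXiv:2007.00281.
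\bibitem{Ke} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{KR} M.~Kummer and C.~Riener. Equivariant algebraic and semi-algebraic geometry of infinite affine space. arXiv:2203.11921.
\bibitem{NS} R.~Nagpal and A.~Snowden. Symmetric subvarieties of infinite affine space. arXiv:2011.09009.
\bibitem{Po} A.~P\'or. Universality of vector sequences and universality of Tverberg partitions. arXiv:1805.07197.
\bibitem{Ts} T.~Tsankov. Non-singular and probability measure-preserving actions of infinite permutation groups. arXiv:2411.04716.
\end{thebibliography}

\end{document}
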